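\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\sm}{\setminus}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\title{A short proof that a $K_{3,4}$ induced minor forces a 3-path configuration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Chudnovsky, Hatzel, Korhonen, Trotignon and Wiederrecht: every graph with a $K_{3,4}$ induced minor has an induced theta, pyramid or prism. In particular, it has a triangle or an induced theta. The proof uses one observation about gluing two tripods, and needs no description of the induced minor models of $K_{3,3}$. We also show by an example that the description used in the original argument is incomplete, so the present proof closes a gap as well.
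\end{abstract}

\section{Introduction}

All graphs are finite and simple, and all paths are chordless. An \emph{induced minor} of a graph is any graph obtained from it by vertex deletions and edge contractions.

A \emph{3-path configuration}, or \emph{3PC}, is formed by three paths $P_i=a_i\dots b_i$, $i=1,2,3$, in one of the following ways.
\begin{itemize}
\item In a \emph{theta}, $a_1=a_2=a_3$, $b_1=b_2=b_3$, and each path has length at least~2.
\item In a \emph{pyramid}, $a_1=a_2=a_3$, $b_1b_2b_3$ is a triangle, no path has length~0, and at most one has length~1.
\item In a \emph{prism}, $a_1a_2a_3$ and $b_1b_2b_3$ are triangles, and if some path has length~0, then the other two have length at least~2.
\end{itemize}
The paths share only the vertices indicated, and the only edges are those of the paths and of the triangles. A graph is \emph{3PC-free} if none of its induced subgraphs is a 3PC. Our subject is the main theorem of~\cite{CHKTW}.

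\begin{theorem}[{\cite[Theorem~1.5]{CHKTW}}]
\label{th:main}
Every graph that has $K_{3,4}$ as an induced minor has an induced subgraph that is a 3PC.
\end{theorem}

Pyramids and prisms contain triangles, so a $K_{3,4}$ induced minor forces a triangle or an induced theta. The theorem therefore applies to the layered wheels of Sintiari and Trotignon~\cite{ST}. This is used in~\cite{CHKTW} to show that graphs with no large grid and no large complete bipartite graph as an induced minor can have unbounded tree-independence number.

The argument of~\cite{CHKTW} sorts branch sets into three types and compares the types case by case. It then argues that the branch sets on one side are paths with a common ``center'', and goes through a further case analysis to describe all models of $K_{3,3}$ in 3PC-free graphs. We need neither the types of branch sets nor this description. Moreover, the common center need not exist, as we show in Section~\ref{sec:example}.

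\subsection*{Outline of the proof}

We take a model of $K_{3,4}$ whose four branch sets on the larger side are as small as possible, allowing vertices to move to the other side. Each of the four is then a clique, or a path with both ends attached to one branch set on the other side, its center. A lemma on models of $K_{2,3}$ shows that at most one of the four is a clique and that no two have the same center. So there are three paths and one clique. The same lemma lets us join the three paths to one another while avoiding the neighbors of the clique, and this gives a theta.

Several ingredients are known. Lemma~\ref{l:tripod} is folklore; versions of it appear in \cite[Lemma~4.1]{ACHS}, \cite[Lemma~2.1]{CHKTW} and \cite[Lemma~4.2]{CMPRR}. Gluing two tripods into a 3PC is also standard, see \cite[Lemma~2.2]{CHKTW}, \cite[Lemma~1.4]{CMPRR} and the study of $K_{2,3}$ in~\cite{BDDHMPT}. Lemma~\ref{l:glue} records exactly how the gluing can fail. Moving vertices between branch sets is used for vertices of degree~2 in~\cite[Section~2.2]{BDDHMPT}. The idea of a center, and that of separating short branch sets from long ones, come from~\cite{CHKTW}. We prove everything that we use.

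\subsection*{Outline of the paper}

Section~\ref{sec:tripods} contains the two lemmas, and Section~\ref{sec:proof} the proof of Theorem~\ref{th:main}. The example in Section~\ref{sec:example} is not needed for the proof. Section~\ref{sec:open} states two questions.

\subsection*{Notation}

We identify a set of vertices with the subgraph it induces. As in~\cite{CHKTW}, for disjoint sets $U$ and $V$, we say that $U$ \emph{sees} $V$ if some edge joins them, and that they are \emph{anticomplete} otherwise. A vertex outside $U$ is \emph{wide} on $U$ if it has two nonadjacent neighbors in $U$.

Let $U$ and $V$ be anticomplete. A \emph{$U$--$V$ link} is a path $u\dots v$, disjoint from $U\cup V$ and possibly with $u=v$, in which $u$ is the only vertex that sees $U$ and $v$ is the only vertex that sees $V$. A connected set that is disjoint from $U\cup V$ and sees both $U$ and $V$ contains such a link: take a shortest path in it that sees both.

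\section{Tripods}
\label{sec:tripods}

Let $t_1,t_2,t_3$ be distinct, pairwise nonadjacent vertices outside a set $U$. A \emph{tripod in $U$} with \emph{terminals} $t_1,t_2,t_3$ is an induced subgraph $T\subseteq U\cup\{t_1,t_2,t_3\}$ formed by three paths $k_i\dots t_i$, its \emph{legs}, possibly of length~0, such that either
\begin{itemize}
\item $k_1=k_2=k_3$ and the legs are otherwise disjoint, or
\item $k_1k_2k_3$ is a triangle and the legs are disjoint,
\end{itemize}
and $T$ has no edges but those of the legs and of the triangle. The \emph{core} of $T$ is $\{k_1,k_2,k_3\}$.

The core contains at most one terminal. A terminal has degree~2 in $T$ if it is in the core, and degree~1 otherwise. If the core is $\{t_i\}$, then $T$ is a path through $t_i$ between the other two terminals, so $t_i$ is wide on $U$.

\begin{lemma}
\label{l:tripod}
If $U$ is connected and each of $t_1,t_2,t_3$ sees $U$, then there is a tripod in $U$ with terminals $t_1,t_2,t_3$.
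\end{lemma}

\begin{proof}
Let $T$ be a minimal connected subset of $U\cup\{t_1,t_2,t_3\}$ containing $t_1,t_2,t_3$, and let $P$ be a path in $T$ from $t_1$ to $t_2$. If $t_3\in P$, then $P$ is a tripod with core $\{t_3\}$. Otherwise, let $Q=t_3\dots q$ be a shortest path in $T\sm P$ from $t_3$ to a vertex that sees $P$. Then $T=P\cup Q$. No vertex of $P$ lies strictly between the first and last neighbors of $q$ on $P$, since we could delete all such vertices from $T$. So $q$ has one neighbor or two adjacent neighbors in $P$, and $T$ is a tripod.
\end{proof}

\begin{lemma}
\label{l:glue}
Let $U$ and $V$ be anticomplete connected sets in a 3PC-free graph, and let $P_i=u_i\dots v_i$, $i=1,2,3$, be pairwise anticomplete $U$--$V$ links. Let $T_U$ be a tripod in $U$ with terminals $u_1,u_2,u_3$, and $T_V$ a tripod in $V$ with terminals $v_1,v_2,v_3$. Then, possibly after swapping $U$ and $V$, there is an index $i$ such that:
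\begin{enumerate}[label=(\alph*)]
\item the core of $T_U$ is $\{u_i\}$, so $u_i$ is wide on $U$;
\item the core of $T_V$ contains $u_i$ or consists of one neighbor of $u_i$;
\item either $P_i=\{u_i\}$, or $P_i=u_iv_i$ and $v_i$ is wide on $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that one core is a single vertex lying in the other core, or that the cores are two adjacent single vertices. Since $U$ and $V$ are anticomplete, one such vertex is a terminal, and (a) and (b) hold up to symmetry. If $u_i\ne v_i$, then $u_i$ is not in $T_V$ and its only possible neighbor there is $v_i$. So (b) says that $u_iv_i$ is an edge and the core of $T_V$ is $\{v_i\}$. This gives~(c).

Now suppose otherwise. Extend each $P_i$ by the corresponding legs of $T_U$ and $T_V$, and call the result $R_i$. The only edges induced by $R_1\cup R_2\cup R_3$ are those of the $R_i$ and of the cores. We check that this graph is a 3PC, a contradiction.

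If both cores are single vertices, they are distinct and nonadjacent, and we have a theta.

If, say, the core of $T_U$ is $\{k\}$ and that of $T_V$ is a triangle, then $k$ is not in the triangle. We have a pyramid, because two of the $R_i$ have length at least~2: two that end in $V$ if $k\in U$, and the two with $i\neq j$ if $k=u_j$.

If both cores are triangles, we have a prism. Indeed, if some $R_i$ has length~0, then its vertex is a terminal in both cores, so the other two paths go from $U$ to $V$ and have length at least~2.
\end{proof}

By Lemma~\ref{l:tripod} the two tripods always exist, so we mention them only when we need them.

\section{Proof of Theorem~\ref{th:main}}
\label{sec:proof}

Suppose that a 3PC-free graph has $K_{3,4}$ as an induced minor. It then has a \emph{model} of $K_{3,4}$: seven disjoint connected sets such that $X,Y,Z$ are pairwise anticomplete, $A,B,C,D$ are pairwise anticomplete, and each of $A,B,C,D$ sees each of $X,Y,Z$. Among all models, choose one with $|A\cup B\cup C\cup D|$ minimum. We call $A,B,C,D$ the \emph{parts}. A part is \emph{long} if it is not a clique.

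\begin{claim}
\label{c:path}
Every long part is a link between two of $X,Y,Z$, and both of its ends see the third.
\end{claim}

\begin{proof}
Let $S$ be a long part and let $s\in S$ be such that $S\sm s$ is connected. Since $s$ cannot be deleted, it is the only vertex of $S$ that sees one of $X,Y,Z$, say $Y$. Also, $s$ sees $X$ or $Z$, for otherwise moving $s$ from $S$ to $Y$ would give a better model.

There is a second vertex $s'$ with $S\sm s'$ connected, since a spanning tree of $S$ has two leaves. By the same argument, $s'$ is the only vertex of $S$ that sees, say, $Z$, and it sees $X$ or $Y$. Hence both $s$ and $s'$ see $X$. A path in $S$ from $s$ to $s'$ sees $X$, $Y$ and $Z$, so by minimality it is all of $S$.
\end{proof}

The third set in Claim~\ref{c:path} is the \emph{center} of the part. If $A$ is long with center $X$, we write $a_Y$ and $a_Z$ for the ends of $A$ that see $Y$ and $Z$, and likewise for other parts and centers. A long part has at least three vertices. We use the following remark throughout: \emph{a vertex of $X\cup Y\cup Z$ can be wide on a part only if the part is long and the vertex lies in its center.}

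A long part $S$ \emph{guards} another part $S'$ if every $S$--$S'$ link in the center of $S$ has a vertex that is wide on $S$. In that case, a connected subset of the center that sees $S$, but has no vertex wide on $S$, is anticomplete to~$S'$.

\begin{claim}
\label{c:clique}
If a part $S'$ is a clique, then every other part $S$ is long, and every $S$--$S'$ link in the center of $S$ is a single vertex that is wide on $S$. In particular, $S$ guards $S'$.
\end{claim}

\begin{proof}
Take any $S$--$S'$ link in each of $X,Y,Z$. No vertex is wide on $S'$, so by Lemma~\ref{l:glue}(a) and~(c), one of the three links is a single vertex that is wide on $S$. Hence $S$ is long and this link is the one in its center.
\end{proof}

\begin{claim}
\label{c:centers}
No two long parts have the same center.
\end{claim}

\begin{proof}
Suppose that $A$ and $B$ are long with center $Y$, so they are $X$--$Z$ links. By Claim~\ref{c:clique} we may assume that $C$ is long too. By Lemma~\ref{l:glue}(c), $A,B,C$ are not all $X$--$Z$ links. So $C$ has center $X$ or $Z$, and one of its ends, $c$, sees $X$ and $Z$ but not $Y$.

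Apply Lemma~\ref{l:glue} to the $X$--$Z$ links $A$, $B$ and $\{c\}$. By (c), the link that it singles out is $\{c\}$. By (a), up to swapping $X$ and $Z$, there is a path $a_X\,X_1\,c\,X_2\,b_X$, where $X_1$ and $X_2$ are nonempty paths in $X$.

The set $V=Y\cup\{a_X,b_X,b_Z\}$ is connected by Claim~\ref{c:path}, and it is anticomplete to $c$. The connected sets $X_1$, $X_2$ and $Z$ are pairwise anticomplete. Each sees $c$, and each sees exactly one vertex of $V$, namely $a_X$, $b_X$ and $b_Z$ respectively. So they contain three $\{c\}$--$V$ links with no vertex wide on $\{c\}$ or on $V$, contrary to Lemma~\ref{l:glue}(a).
\end{proof}

By Claims~\ref{c:clique} and~\ref{c:centers}, exactly three parts are long. We may assume that $A$, $B$ and $C$ have centers $X$, $Y$ and $Z$ respectively, and that $D$ is a clique.

Call an $A$--$B$ link \emph{thin} if its only neighbors in $A\cup B$ are $a_Y$ and $b_X$. A thin link has no vertex that is wide on $A$ or $B$. We say that $A$ \emph{beats} $B$ if $A$ guards $B$ and the center of $B$ contains a thin $A$--$B$ link. The same definitions apply to any two long parts.

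\begin{claim}
\label{c:beats}
Of any two long parts, one beats the other.
\end{claim}

\begin{proof}
By symmetry, consider $A$ and $B$. Take $A$--$B$ links $P\subseteq X$, $Q\subseteq Y$ and $R\subseteq Z$, with tripods $T_A$ and $T_B$ on their ends. By Lemma~\ref{l:glue} and symmetry, the core of $T_A$ is an end $t$ of one of the links, and (b) and (c) hold for $t$. As $t$ is wide on $A$, it lies in $P$. No vertex of $X$ is wide on $B$, so $P=\{t\}$ by (c). The only neighbor of $t$ in $T_B$ is $b_X$, so by (b) the core of $T_B$ is $\{b_X\}$.

Let $q\in Q$ and $r\in R$ be the other two terminals of $T_B$. The only neighbor of $r$ in $B$ is $b_Z$. So the three neighbors of $b_X$ in $T_B$ are $t$, $q$ and the next vertex of $B$, and the leg to $r$ runs through all of $B$. As $q$ has degree~1 in $T_B$, its only neighbor in $B$ is $b_X$. Since $a_Y$ is the only vertex of $A$ that sees $Y$, the link $Q$ is thin.

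Now neither $Q$ nor $R$ has a vertex that is wide on $A$ or $B$. So, by Lemma~\ref{l:glue}(a), every $A$--$B$ link in $X$ has such a vertex, and this vertex is wide on $A$. Thus $A$ guards $B$, and so $A$ beats $B$.
\end{proof}

A tournament on three vertices has a directed path through all three. So, after renaming, $A$ beats $B$ and $B$ beats $C$. By Claim~\ref{c:beats} there are thin links
\[
L_{AB}\subseteq Y,\qquad L_{BC}\subseteq Z,\qquad L_{AC}\subseteq Z\ \text{ or }\ L_{AC}\subseteq X,
\]
where the subscripts name the parts that are linked. Each lies in the center of one of its two parts and has no vertex wide on that part. It is therefore anticomplete to every other part guarded by that part. So all three links are anticomplete to $D$, the link $L_{AB}$ is anticomplete to $C$, and if $L_{AC}\subseteq X$ then $L_{AC}$ is anticomplete to $B$. Since $Z$ sees only $a_Z$ and $b_Z$ in $A\cup B$, we obtain:
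\begin{quote}
$(*)$\quad In $A\cup B\cup C\cup D$, the link $L_{AB}$ sees only $a_Y$ and $b_X$, and $L_{AC}\cup L_{BC}$ sees only $a_Z$, $b_Z$ and vertices of $C$.
\end{quote}

By Claim~\ref{c:clique}, some $x\in X$ is wide on $A$ and sees $D$, and some $y\in Y$ is wide on $B$ and sees $D$. The vertices $x$ and $y$ are nonadjacent, and by $(*)$ they lie in none of the three links. Let $A_1$ and $A_2$ be the shortest subpaths of $A$ that see $x$ and contain $a_Y$ and $a_Z$ respectively. Let $B_1$ and $B_2$ be the shortest subpaths of $B$ that see $y$ and contain $b_X$ and $b_Z$ respectively. By wideness, $A_1$ is anticomplete to $A_2$, and $B_1$ to $B_2$. Consider the three sets
\[
A_1\cup L_{AB}\cup B_1,\qquad
A_2\cup L_{AC}\cup C\cup L_{BC}\cup B_2,\qquad
D.
\]
Each is connected and sees both $x$ and $y$. They are pairwise anticomplete, by $(*)$ and because $Y$ is anticomplete to $X\cup Z$. Three shortest paths from $x$ to $y$, one through each set, form a theta. This contradiction proves Theorem~\ref{th:main}.\qed

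\section{Models of $K_{3,3}$ with three centers}
\label{sec:example}

The last step above uses the clique $D$ to rule out three long parts with distinct centers. Without a fourth part, that configuration does occur.

\begin{proposition}
\label{p:example}
Some 3PC-free graph has a model $A_1,A_2,A_3;X_1,X_2,X_3$ of $K_{3,3}$ in which each $A_i$ has three vertices and no connected proper subset of $A_i$ sees all of $X_1,X_2,X_3$.
\end{proposition}

\begin{proof}
Indices are taken modulo~3. Let $O$ be the outerplanar graph formed by the cycle
\[
p_1q_1r_1s_1\,p_2q_2r_2s_2\,p_3q_3r_3s_3\,p_1
\]
and the chords $r_iq_{i+1}$. To obtain $G$, add for each $i$ a vertex $q_i'$ adjacent to $p_i,q_i,r_i$ and a vertex $r_i'$ adjacent to $q_i,r_i,s_i$. The paths $A_i=q_ir_i's_i$ and $X_i=p_iq_i'r_i$ form a model of $K_{3,3}$. In $A_i$, only $q_i$ sees $X_{i-1}$ and only $s_i$ sees $X_{i+1}$, so $A_i$ is minimal as required.

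Suppose that $G$ has an induced 3PC $F$. Every edge of $F$ lies in a chordless cycle of length at least~4. The edge $q_iq_i'$ lies in no such cycle, because $q_i$ is adjacent to all other neighbors of $q_i'$. The same holds for $r_ir_i'$. So $F$ contains at most one of $q_i,q_i'$ and at most one of $r_i,r_i'$. Replacing each primed vertex by its unprimed version now maps $F$ isomorphically onto a subgraph of $O$. This is impossible, since every 3PC has a $K_{2,3}$ or $K_4$ minor and so is not outerplanar.
\end{proof}

In the arXiv version of~\cite{CHKTW}, Lemma~5.1 asserts that $A_1,A_2,A_3$ have a common center, and Lemmas~5.2 and~5.3 assert that one of them has at most two vertices. In our example each $A_i$ has three vertices, and its only center, also in the sense of~\cite{CHKTW}, is $X_i$. So these three lemmas fail as stated.

The gap is in the case $a=a'$ of the proof of Lemma~5.1. There, a new center for a path is deduced from the fact that one vertex of $X$ sees only an end of the path, although other vertices of $X$ may see the rest of it. Section~\ref{sec:proof} shows that the theorem itself is correct.

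\section{Open questions}
\label{sec:open}

It is asked in~\cite{CHKTW} whether Theorem~\ref{th:main} remains true when pyramids are dropped from its conclusion. Our proof does not answer this, since it needs them in Lemma~\ref{l:glue}. In view of Proposition~\ref{p:example}, one may also ask for a complete description of the minimal models of $K_{3,3}$ in 3PC-free graphs.

\end{document}
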